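\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{prob}[thm]{Problem}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\sE}{{\tt E}}
\newcommand{\sF}{{\sf F}}
\newcommand{\sH}{{\sf H}}
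\newcommand{\sV}{{\tt V}}
\newcommand{\dd}{{\tt d}}
\newcommand{\ee}{\mathrm e}
\newcommand{\ie}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\spann}{\operatorname{span}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\oline}{\overline}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Universal crown domains and the regularity\\ of antiunitary representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $h$ be an Euler element in the Lie algebra of a connected Lie group $G$. Belti\c t\u a and Neeb obtained nets of real subspaces with the Reeh--Schlieder and Bisognano--Wichmann properties from those antiunitary representations that have enough tempered vectors whose orbit maps extend to a crown domain of $G$. We construct one crown domain for which this hypothesis holds in all representations. This proves their regularity conjecture for every $G$, with an identity neighborhood that does not depend on the representation. We also determine when this neighborhood can be taken arbitrarily large, and we show that the orbit map of every tempered analytic vector extends to a crown domain. The main tool is an invariant Stein domain obtained from the $3$-grading defined by $h$.
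\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Modular localization (\cite{BGL02}) assigns real subspaces of a Hilbert space to the wedge regions of a spacetime, using only a representation of the symmetry group. Smaller regions are treated by intersecting wedge subspaces, and the difficulty is to show that such intersections are large. We solve the local form of this problem for all Lie groups.

Let $G$ be a connected Lie group and $h \in \g$ an {\it Euler element}. This means that $\ad h \neq 0$ and that $\g = \g_1 \oplus \g_0 \oplus \g_{-1}$ for $\g_j := \ker(\ad h - j)$. We assume that the involution $\tau_h^\g = \ee^{\pi\ie\ad h}$ integrates to an automorphism $\tau_h$ of $G$. An {\it antiunitary representation} $(U,\cH)$ of $G_{\tau_h} = G \rtimes \{1,\tau_h\}$ consists of a continuous unitary representation of $G$ and a conjugation $J = U(\tau_h)$ with $JU(g)J = U(\tau_h(g))$. A closed real subspace $\sH \subseteq \cH$ is {\it cyclic} if $\sH + \ie\sH$ is dense, and {\it standard} if moreover $\sH \cap \ie\sH = \{0\}$. The representation determines the standard subspace
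\[ \sV = \sV(h,U) := \Fix(J\Delta^{1/2}), \qquad \Delta := \ee^{2\pi\ie\partial U(h)}. \]
One looks for {\it nets} $\sH(\cO)$ of closed real subspaces, indexed by the open subsets $\cO \subseteq G$, with the following properties:
\begin{itemize}
\item[(Iso)] {\bf Isotony:} $\sH(\cO)$ increases with $\cO$.
\item[(Cov)] {\bf Covariance:} $\sH(g\cO) = U(g)\sH(\cO)$ for all $g \in G$.
\item[(RS)] {\bf Reeh--Schlieder property:} all non-empty $\cO$ have cyclic $\sH(\cO)$.
\item[(BW)] {\bf Bisognano--Wichmann property:} $\sH(W) = \sV$ for some connected open subset $W = \exp(\R h)W$.
\end{itemize}
For $C \subseteq G$ we put $\sV_C := \bigcap_{g \in C} U(g)\sV$. The representation is called {\it $h$-regular} if $\sV_N$ is cyclic for some $e$-neighborhood $N$. This is necessary for a net as above to exist.

Morinelli and Neeb showed that regularity forces the generator of a modular group to be an Euler element or central (\cite[Thm.~3.1]{MN24}), and they asked about the converse. In \cite[\S 4]{MN24} they proved regularity under spectral conditions, for certain semidirect products, and for reductive groups. The reductive case depends on the crown of a Riemannian symmetric space (\cite{KSt04, FNO25, Si24}). Belti\c t\u a and Neeb settled the $4$-dimensional split oscillator group and conjectured that all antiunitary representations are $h$-regular (\cite[\S\S 5, 6]{BN25}). The surveys \cite{Mo25, Ne25} record the question as open, the latter already for solvable groups.

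The main result of \cite{BN25} is a conditional construction of nets. It starts with a {\it crown domain} $\Xi \supseteq G$ (Definition~\ref{def:crown}). Write $\cH^\omega(\Xi)$ for the space of vectors whose orbit map extends holomorphically to $\Xi$. Write $\cH^J_{\rm temp}$ for the space of $J$-fixed vectors $v$ for which $\ee^{\ie t\partial U(h)}v$ is defined for $|t| < \pi/2$ and has, for $t \to -\pi/2$, a limit $\beta^+(v)$ among the distribution vectors of $U(\exp\R h)$. The {\it Construction Theorem} (\cite[\S 2.4]{BN25}) says the following. If
\[ \sF \subseteq \cH^\omega(\Xi) \cap \cH^J_{\rm temp} \]
is a real subspace for which $U(G)\sF$ is total, and $\sE := \beta^+(\sF)$, then
\[ \sH^G_\sE(\cO) := \oline{\spann_\R U^{-\infty}(C_c^\infty(\cO,\R))\sE} \]
satisfies (Iso), (Cov), (RS) and (BW). The existence of $\Xi$ and $\sF$ is verified there for irreducible representations of semisimple groups, under spectral conditions, and for the affine group of the line.

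We show that they always exist. Our crown domains are the {\it spindles} $\Xi_r$, which cover the sets
\[ \{ g\exp(\ie y)\exp(\ie th) : g \in G,\ y \perp h,\ |t| < \pi/2,\ |y| < r\cos t\} \]
in the complexified group. In (A) and (D) below we make the standing assumption of \cite{BN25} that $\eta_G \colon G \to G_\C$ has discrete kernel, which holds if $G$ is simply connected.
\begin{itemize}
\item[(A)] {\bf A universal crown} (Theorem~\ref{thm:crown}). There is an $r > 0$ such that $\cH^\omega(\Xi_r) \cap \cH^J_{\rm temp}$ is dense in $\cH^J$ for every antiunitary representation. This remains true if we require the orbit maps to be bounded on $\Xi_r$, so that the boundary values $\beta^+(v)$ lie in $\cH$.
\item[(B)] {\bf The regularity conjecture} (Theorem~\ref{thm:reg}). Every antiunitary representation of $G_{\tau_h}$ is $h$-regular and carries a net satisfying (Iso), (Cov), (RS) and (BW). The sets $N$ and $W$ do not depend on the representation.
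\item[(C)] {\bf Large subsets} (Theorem~\ref{thm:large}). The subspace $\sV_C$ is cyclic for all compact $C \subseteq G$ if and only if $\g_{\pm1} \subseteq \operatorname{rad}(\g) + \ker\dd U$. In particular, this always holds if $G$ is solvable.
\item[(D)] {\bf Automatic extension} (Theorem~\ref{thm:ext}). Every analytic vector in $\cH^J_{\rm temp}$ belongs to $\cH^\omega(\Xi_r)$ for some $r > 0$.
\end{itemize}
Results (A) and (D) answer the first two problems of \cite[\S 6]{BN25}. The proofs of (A)--(D) do not use the Construction Theorem.

Since the work of Nelson and G\aa rding (\cite{Nl59, Ga60}, see also \cite{GKS11}), analytic vectors have been produced by convolution with analytic kernels that decay fast. We need kernels that are holomorphic on a whole spindle, and we obtain them from H\"ormander's $L^2$-estimates (\cite{Ho65}). For thin tubes around $G$, invariant plurisubharmonic functions and holomorphic $L^2$-functions are well studied (\cite{HHK96, GHS98, DP10}). The new point is that our domain has to be pseudoconvex and still reach $t = \pm\pi/2$. There is no room to spare, because analytic vectors do not extend to wider strips in general (\cite[Thm.~7.8]{BN24}). We obtain the domain from two plurisubharmonic functions, each of which is a supremum of translates of one function. This is modelled on the description of semisimple crowns by translates of complements of hypersurfaces (\cite{GK02, Hu02}). Our version is local and uses only the $3$-grading.

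\medskip
The {\bf paper is organized} as follows. Section~\ref{sec:1} introduces the spindles. Section~\ref{sec:2} contains the Stein domain and the kernels. In Section~\ref{sec:3} we prove (A) and (B), in Section~\ref{sec:4} we prove (C), and in Section~\ref{sec:5} we prove (D). Section~\ref{sec:6} lists what remains open. The appendix collects the classical tools.

\medskip
\noindent{\bf Notation:}
\begin{itemize}
\item $n := \dim G$, $\cS := \{z \in \C : |\Im z| < \pi/2\}$, and $G^h_e$ is the identity component of the centralizer of $h$.
\item We fix a scalar product $x \cdot y$ on $\g$ for which the $\g_j$ are orthogonal and $|h| = 1$. It is extended complex bilinearly to $\g_\C$. We put $X^2 := X \cdot X$ and write $|X|$ for the hermitian norm. The component of $X$ in $(\g_j)_\C$ is $X_j$.
\item $\fm := h^\perp = \g_1 \oplus \fm_0 \oplus \g_{-1}$, $\fm^\pm := \g_{\pm1} \oplus \fm_0$ and $\fq := \g_1 \oplus \g_{-1}$. The orthogonal projection of $y$ to $\fm^\pm$ is $y^\pm$.
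\item $\partial U(x)$ is the skew-adjoint generator of $U(\exp\R x)$, and $\dd U$ is the derived representation on $\cH^\infty$. Inner products on $\cH$ are linear in the second argument.
\item We abbreviate ``plurisubharmonic'' by ``psh''.
\end{itemize}

\section{Spindles}\label{sec:1}

Until the end of Subsection~\ref{subsec:bv} we assume that the universal complexification $\eta = \eta_G \colon G \to G_\C$ has discrete kernel, so that $G_\C$ has Lie algebra $\g_\C$. We write $p \mapsto \oline p$ for the antiholomorphic involution of $G_\C$ that fixes $\eta(G)$ pointwise. ``Small'' always refers to a bound that depends only on $(G,h)$ and the scalar product.

\subsection{Coordinates}

Consider the map
\[ \Phi(g,y,t) := \eta(g)\exp(\ie y)\exp(\ie th) \qquad (g \in G,\ y \in \fm,\ t \in \R). \]
Its differential is invertible at $(e,0,0)$, hence at $(e,y,0)$ for $|y| < r_0$, where $r_0$ is small. Since $\Phi(g,y,t+t') = \eta(g)\Phi(e,y,t)\exp(\ie t'h)$, it is a local diffeomorphism on
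\[ M := G \times \{y \in \fm : |y| < r_0\} \times \R. \]
We give $M$ the complex structure for which $\Phi$ is holomorphic, and we identify $G$ with the closed totally real submanifold $G \times \{(0,0)\}$. A continuous map $f$ into $M$ is holomorphic if and only if $\Phi \circ f$ is. In particular, $g'.(g,y,t) := (g'g,y,t)$ is an action of $G$ by holomorphic maps, and the involutions
\begin{equation}\label{eq:inv}
 \sigma(g,y,t) := (g,-y,-t), \qquad \oline\tau_h(g,y,t) := (\tau_h(g),-\tau_h^\g y,-t)
\end{equation}
are antiholomorphic. They cover $p \mapsto \oline p$ and the antiholomorphic extension of $\tau_h$ to $G_\C$, respectively.

For $X$ in a small ball around $0$ in $\g_\C$, the local inverse of $\Phi$ at $(e,0,0)$ gives $\exp X = \Phi(\gamma(X),y(X),\theta(X))$. For each $t \in \R$ we obtain a holomorphic chart
\[ \kappa_t(X) := (\gamma(X),y(X),t+\theta(X)), \qquad \Phi(\kappa_t(X)) = \exp(X)\exp(\ie th). \]
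We have $\kappa_t(x) = (\exp x,0,t)$ for $x \in \g$ and $\kappa_t(\ie y) = (e,y,t)$ for $y \in \fm$. After shrinking the ball, there is a $C_0 \geq 1$ with
\begin{equation}\label{eq:lip}
 |y(X)-y(X')| + |\theta(X)-\theta(X')| \leq C_0|X-X'|.
\end{equation}
For $X' = \Re X$ this gives
\begin{equation}\label{eq:im}
 |y(X)| + |\theta(X)| \leq C_0|\Im X|.
\end{equation}

\begin{defn}
For small $r > 0$, the {\it spindle} of radius $r$ is the domain
\[ \Xi_r := G \times D_r \subseteq M, \qquad D_r := \{(y,t) \in \fm \times \R : |t| < \pi/2,\ |y| < r\cos t\}. \]
\end{defn}

The set $D_r$ is convex, and its closure has the two tips $(0,\pm\pi/2)$. We shall often use that
\[ \cos t \leq \frac\pi2 - |t| \leq \frac\pi2\cos t \quad\text{for } |t| \leq \pi/2. \]

\begin{lem}\label{lem:balls}
For small $r$ there is a $c > 0$ with the following property. If $(y,t) \in D_r$ and $|X| < c\cos t$, then $(g',y',t') := \kappa_t(\ie y + X)$ lies in $\Xi_{2r}$, and $\cos t' \geq \frac12\cos t$.
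\end{lem}

\begin{proof}
By \eqref{eq:lip} we have $|y'-y| + |t'-t| \leq C_0c\cos t$. For $C_0c \leq \min(r,1)/4$ it follows that $|t'| < \pi/2$, that $\cos t' \geq \frac34\cos t$, and that $|y'| < \frac54r\cos t < 2r\cos t'$.
\end{proof}

\subsection{The crown axioms}

\begin{defn}[{\cite[\S 1.1]{BN25}}]\label{def:crown}
Let $\Xi$ be a connected complex manifold in which $G$ is a closed totally real submanifold. It is a {\it crown domain} for $(G,h)$ if the following holds.
\begin{itemize}
\item[(Cr1)] The left translations and $\tau_h$ extend to an action of $G_{\tau_h}$ on $\Xi$, in which $G$ acts holomorphically and $\tau_h$ by an antiholomorphic involution $\oline\tau_h$.
\item[(Cr2)] For all $p$ in a connected open neighborhood $W^c$ of $e$ in $\Xi^{\oline\tau_h}$, the curve $s \mapsto \exp(sh).p$ has a holomorphic extension $\alpha^p \colon \cS \to \Xi$.
\item[(Cr3)] $\eta$ extends to an equivariant holomorphic covering map from $\Xi$ onto an open subset of $G_\C$.
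\end{itemize}
\end{defn}

\begin{prop}\label{prop:crown}
For small $r$, the spindle $\Xi_r$ is a crown domain with
\[ W^c = G^h_e \times \{x \in \fq : |x| < \varrho\} \times \{0\}, \qquad \varrho := r/(2C_0). \]
For $p = (g,x,0) \in W^c$ we have
\begin{equation}\label{eq:alpha}
 \alpha^p(s+\ie t) = g\exp(sh).\kappa_t\big(\ie\ee^{\ie t\ad h}x\big).
\end{equation}
\end{prop}

\begin{proof}
(Cr1) follows from \eqref{eq:inv}.

(Cr2): The fixed point set of $\oline\tau_h$ is $G^{\tau_h} \times \{x \in \fq : |x| < r\} \times \{0\}$, and $W^c$ is open in it. The element $X = \ie\ee^{\ie t\ad h}x = \ie\ee^{\ie t}x_1 + \ie\ee^{-\ie t}x_{-1}$ satisfies $|X| = |x|$ and $\Im X = (\cos t)x$. By \eqref{eq:im},
\[ |y(X)| + |\theta(X)| < \frac r2\cos t. \]
For $r \leq 1$ this implies $|t+\theta(X)| < \pi/2$ and $\cos(t+\theta(X)) \geq \frac12\cos t$. So \eqref{eq:alpha} defines a continuous map $\cS \to \Xi_r$. It is holomorphic because $\Phi(\alpha^p(z)) = \eta(g)\exp(zh)\exp(\ie x)$, and $\alpha^p(s) = \exp(sh).p$ for real $s$.

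(Cr3): Suppose that $p := \Phi(g,y,t) = \Phi(g',y',t')$ for two points of $\Xi_r$, and put $\delta := t-t' \in (-\pi,\pi)$. Computing $\oline p^{\,-1}p$ from both expressions, we find
\begin{equation}\label{eq:inj}
 \exp(\ie\delta h)\exp(2\ie y)\exp(\ie\delta h) = \exp(2\ie y').
\end{equation}
Pick $j \in \{\pm1\}$ with $\g_j \neq \{0\}$ and a unit vector $u \in \g_j$. We apply the matrix coefficient $u \cdot \Ad(\,\cdot\,)u$ to \eqref{eq:inj} and obtain $\ee^{2\ie j\delta}(1+O(|y|)) = 1+O(|y'|)$. Therefore
\[ 2|\sin(\delta/2)|\cos(\delta/2) = |\sin\delta| \leq Cr(\cos t + \cos t') \leq 2Cr\cos(\delta/2), \]
and so $|\delta| \leq \pi Cr$. As a function of $(y,\delta)$, the left side of \eqref{eq:inj} is an immersion at $(0,0)$, hence injective near this point. For small $r$ we conclude that $(y,\delta) = (y',0)$, and then $\eta(g) = \eta(g')$. So the fibers of the local biholomorphism $\Phi|_{\Xi_r}$ are the orbits of the discrete group $\ker\eta$, which acts freely and properly. Hence $\Phi|_{\Xi_r}$ is a covering of its open image.
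\end{proof}

\begin{ex}
For $G = \R \rtimes \R_+$ and $h = (0,1)$, the spindle $\Xi_r$ is biholomorphic to $\{(b,a) \in \C \rtimes \C^\times : |\Im b| < r\Re a\}$. For $r = 1$ this is the domain that was found to be suitable for the affine group in \cite[\S 3]{BN25}.
\end{ex}

\section{An invariant Stein domain}\label{sec:2}

We now place a Stein domain between two spindles, and we use it to construct holomorphic functions with exponential decay along $G$.

\subsection{An invariant K\"ahler form}

\begin{lem}\label{lem:phi}
There are $\Lambda > 0$ and $0 < r_1 < r_0$ such that $\phi(g,y,t) := t^2 + \Lambda|y|^2$ is strictly psh in a neighborhood of
\[ Z := G \times \{|y| \leq r_1\} \times [-\pi/2,\pi/2]. \]
\end{lem}

\begin{proof}
By $G$-invariance and compactness, it suffices to treat the points $(e,0,t)$ with $|t| \leq \pi/2$. Write $X = X' + \zeta h$ with $X' \in \fm_\C$. Then $y(X) = \Im X' + O(|X|^2)$ and $\theta(X) = \Im\zeta + O(|X|^2)$, so that
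\[ \phi(\kappa_t(X)) = t^2 + 2t\theta(X) + (\Im\zeta)^2 + \Lambda|\Im X'|^2 + O(|X|^3). \]
The Levi form of this function at $0$ is
\[ 2tL(X) + \tfrac12|\zeta|^2 + \tfrac\Lambda2|X'|^2, \]
where $L$ is the Levi form of $\theta$ at $0$. Since $\theta(\zeta h) = \Im\zeta$ is harmonic, $L(h) = 0$. Hence $|L(X)| \leq C|X'|(|X'|+|\zeta|)$. For large $\Lambda$, the sum is therefore positive definite for all $|t| \leq \pi/2$.
\end{proof}

Thus $\omega := \ie\partial\oline\partial\phi$ is a $G$-invariant K\"ahler form near $Z$. Let $\ell \geq 0$ be the smooth proper function on $G$ from Lemma~\ref{lem:weight}, viewed as a function on $M$. By left translation, its Levi form at $(g,y,t)$ corresponds to that of $\ell(g\,\cdot\,)$ at $(e,y,t)$. Its left invariant derivatives of orders $1$ and $2$ are bounded, and $Z/G$ is compact. Therefore
\begin{equation}\label{eq:ell}
 -C\omega \leq \ie\partial\oline\partial\ell \leq C\omega \quad\text{on } Z.
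\end{equation}

\subsection{Two plurisubharmonic barriers}

The following proposition is the central step of the paper.

\begin{prop}\label{prop:barrier}
For every small $\eps > 0$ there are continuous functions $\rho_\pm \colon D_{2\eps} \to \R$ with the following properties.
\begin{itemize}
\item[\rm(a)] For all $(y,t) \in D_{2\eps}$,
\[ \Big|\frac{\rho_\pm(y,t)}{\cos t} - \eps^2 + \frac{|y^\pm|^2}{\cos^2t}\Big| \leq \frac{\eps^2}{4}. \]
\item[\rm(b)] The function $(g,y,t) \mapsto -\log\rho_\pm(y,t)$ is psh on the open subset of $\Xi_{2\eps}$ where $\rho_\pm > 0$.
\end{itemize}
\end{prop}

\begin{proof}
Replacing $(h,t)$ by $(-h,-t)$ leaves $\Phi$ unchanged and exchanges $\fm^+$ and $\fm^-$. So it suffices to construct $\rho_+$.

\smallskip\noindent{\bf Step 1: The definition.}
We have $\g = \fm^+ \oplus \R h \oplus \g_{-1}$. Hence there are holomorphic coordinates $(w,\lambda,u)$ on a neighborhood $\cU$ of $e$ in $G_\C$, given by
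\[ a = \exp(w)\exp(\lambda h)\exp(u), \qquad w \in \fm^+_\C,\quad \lambda \in \C,\quad u \in (\g_{-1})_\C. \]
They are real on $\exp X$ for small $X \in \g$. For $t \in \R$ we define functions on $\cU$ by
\[ H_t(a) := \ee^{-\lambda}\big(\ee^{-\ie t}w_1^2 + \ee^{\ie t}(w_0^2+\eps^2)\big), \qquad P_t(a) := \ee^{\Re\lambda}\Re H_t(a). \]
They have three properties. In (ii) and (iii), the parameters $\mu,u',\vartheta$ are sufficiently close to $0$, locally uniformly in $a$.
\begin{itemize}
\item[(i)] $-\log P_t$ is psh where $P_t > 0$. Indeed, it equals $-\Re\lambda - \log\Re H_t$, and $\lambda$ and $H_t$ are holomorphic.
\item[(ii)] $P_t(ab) = P_t(a)$ for $b = \exp(\mu h)\exp(u')$ with $\mu \in \R$ and $u' \in \g_{-1}$. Indeed, $\g_{-1}$ is abelian and normalized by $h$, so that $b$ leaves $w$ unchanged and replaces $\lambda$ by $\lambda+\mu$.
\item[(iii)] $P_t(\exp(-\ie\vartheta h)a) = P_{t+\vartheta}(a)$ for $\vartheta \in \R$. Indeed, this translation replaces $(w_1,w_0,\lambda)$ by $(\ee^{-\ie\vartheta}w_1,w_0,\lambda-\ie\vartheta)$.
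\end{itemize}
For small $\eps$ we obtain a continuous function on $D_{2\eps}$ by
\begin{equation}\label{eq:rho}
 \rho_+(y,t) := \min\big\{P_t(\exp(-\ie y)\exp x) : x \in \fm^+,\ |x| \leq 3\eps\big\}.
\end{equation}

\smallskip\noindent{\bf Step 2: The minimum is attained in the interior.}
Let $w$ and $\lambda$ be the coordinates of $\exp(-\ie y)\exp x$. The functions $w-(x-\ie y^+)$ and $\lambda$ of $(x,y)$ vanish for $y = 0$. Their differentials vanish at $(0,0)$, where we use that $y$ has no $h$-component. So both are $O(|y|(|x|+|y|))$. For $|x| \leq 3\eps$ and $|y| < 2\eps\cos t$ this means that
\[ w = x - \ie y^+ + O(\eps^2\cos t), \qquad \lambda = O(\eps^2\cos t), \]
with constants independent of $\eps$, $x$, $y$ and $t$. As $w = O(\eps)$, it follows that
\[ P_t(\exp(-\ie y)\exp x) = \Re\Big(\ee^{-\ie t}(x_1-\ie y_1)^2 + \ee^{\ie t}\big((x_0-\ie y_0)^2+\eps^2\big)\Big) + O(\eps^3\cos t). \]
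The main term equals
\[ \cos t\,\big(|x|^2 - |y^+|^2 + \eps^2\big) - 2\sin t\;x\cdot(y_1-y_0). \]
Put $x^* := \tan t\,(y_1-y_0) \in \fm^+$. Then $|x^*| = |\tan t|\,|y^+| < 2\eps$, and completing the square gives
\begin{equation}\label{eq:square}
 \frac{P_t(\exp(-\ie y)\exp x)}{\cos t} = |x-x^*|^2 + \eps^2 - \frac{|y^+|^2}{\cos^2t} + O(\eps^3).
\end{equation}
Let $\eps$ be so small that the error term is at most $\eps^2/4$ in absolute value. Then \eqref{eq:square} implies (a). For $|x| = 3\eps$ we have $|x-x^*|^2 > \eps^2$, so that \eqref{eq:square} is larger at $x$ than at $x^*$. Hence every minimizer in \eqref{eq:rho} satisfies $|x| < 3\eps$.

\smallskip\noindent{\bf Step 3: Plurisubharmonicity.}
Let $p_* = (e,y_*,t_*) \in \Xi_{2\eps}$ with $\rho_+(y_*,t_*) > 0$, and let $x_*$ be a corresponding minimizer. For $p = (g,y,t)$ near $p_*$, the element
\[ a(p) := \exp(\ie t_*h)\,\Phi(p)^{-1}\exp(x_*) = \exp(-\ie(t-t_*)h)\exp(-\ie y)\,\eta(g)^{-1}\exp(x_*) \]
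lies in $\cU$ and depends holomorphically on $p$. We write $\eta(g)^{-1}\exp(x_*) = \exp(x)b$ with $x \in \fm^+$ and $b$ as in (ii). For $g \to e$ we have $x \to x_*$ and $b \to e$. By Step~2, $|x| < 3\eps$ if $g$ is close to $e$. Now (iii) and (ii) give
\[ P_{t_*}(a(p)) = P_t(\exp(-\ie y)\exp x) \geq \rho_+(y,t), \]
with equality for $p = p_*$. By (i), $-\log P_{t_*} \circ a$ is a psh minorant of $-\log\rho_+$ near $p_*$, and the two functions agree at $p_*$. So $-\log\rho_+$ satisfies the sub-mean value inequality on all sufficiently small holomorphic discs centered at $p_*$. By $G$-invariance, this holds at every point where $\rho_+ > 0$. As $\rho_+$ is continuous, (b) follows.
\end{proof}

From now on we fix an $\eps$ with $2\eps < r_1$ that is so small that Proposition~\ref{prop:barrier} applies, and that the results of Section~\ref{sec:1} hold for all $r \leq 2\eps$.

\begin{thm}\label{thm:stein}
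There is a $G$-invariant Stein domain $\Omega$ with $\Xi_{\eps/2} \subseteq \Omega \subseteq \Xi_{2\eps}$.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:barrier}(a), both functions $\rho_\pm$ are positive on $D_{\eps/2}$. Let $\Omega$ be the connected component of $\{\rho_+ > 0,\ \rho_- > 0\} \subseteq \Xi_{2\eps}$ that contains $\Xi_{\eps/2}$. It is $G$-invariant because $G$ is connected. Where both $\rho_\pm$ are positive, (a) also gives
\[ \rho_\pm \leq \tfrac54\eps^2\cos t \qquad\text{and}\qquad |y|^2 \leq |y^+|^2 + |y^-|^2 \leq \tfrac52\eps^2\cos^2t. \]
Since $\frac52 < 4$, the sets $\{\rho_+ \geq c,\ \rho_- \geq c\}$ with $c > 0$ are compact subsets of $D_{2\eps}$. Consider the continuous function
\[ \ell + A\phi - \log\rho_+ - \log\rho_- \qquad (A > 0) \]
on $\Omega$. Each of its four terms is bounded below and $\ell$ is proper on $G$, so its sublevel sets are compact. For large $A$ it is strictly psh, by \eqref{eq:ell} and Proposition~\ref{prop:barrier}(b). So $\Omega$ is Stein by Theorem~\ref{thm:scv}(a).
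\end{proof}

\subsection{Holomorphic functions with exponential decay}

\begin{prop}\label{prop:kernel}
Let $m > 0$ and let $g_1 \neq g_2$ be elements of $G$. Then there is a holomorphic function $F$ on $\Xi_{\eps/4}$ with $F(g_1) = 1$, $F(g_2) = 0$ and
\[ |F(g,y,t)| \leq C(\cos t)^{-n}\ee^{-m\ell(g)}. \]
\end{prop}

\begin{proof}
Choose disjoint coordinate balls in $\Omega$ with coordinates $\zeta_j$ centered at $g_j$. Let $\chi_j$ be cutoff functions with compact support in these balls and $\chi_j = 1$ near $g_j$. We put
\[ \Psi := A\phi - 2m\ell + 2n\big(\chi_1\log|\zeta_1| + \chi_2\log|\zeta_2|\big). \]
The function $\chi_j\log|\zeta_j|$ has compact support, is psh near $g_j$, and is smooth elsewhere. Together with \eqref{eq:ell}, this shows that $\ie\partial\oline\partial\Psi \geq \omega$ on $\Omega$ for large $A$.

Let $\nu$ be the pullback under $\Phi$ of a non-zero left invariant holomorphic $n$-form on $G_\C$. It is $G$-invariant, so $|\nu|_\omega$ lies between two positive constants on $Z$. The $(n,1)$-form $\oline\partial\chi_1 \wedge \nu$ is $\oline\partial$-closed and has compact support in $\Omega \setminus \{g_1,g_2\}$. By Theorem~\ref{thm:scv}(b), there is a function $f$ on $\Omega$ with
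\[ \oline\partial f = \oline\partial\chi_1 \qquad\text{and}\qquad \int_\Omega |f|^2\ee^{-\Psi}\,dV_\omega < \infty. \]
Then $F := \chi_1 - f$ is holomorphic. Near $g_j$ the function $f$ is holomorphic and $\ee^{-\Psi}$ is comparable to $|\zeta_j|^{-2n}$, which is not integrable. Hence $f(g_j) = 0$, so that $F(g_1) = 1$ and $F(g_2) = 0$. Since $\Psi + 2m\ell$ is bounded above on $\Omega$,
\[ \int_\Omega |F|^2\ee^{2m\ell}\,dV_\omega < \infty. \]

Let $(g,y,t) \in \Xi_{\eps/4}$. By Lemma~\ref{lem:balls}, the chart $X \mapsto g.\kappa_t(\ie y+X)$ maps the ball $|X| < c\cos t$ into $\Xi_{\eps/2} \subseteq \Omega$. On this ball $dV_\omega$ is comparable to Lebesgue measure and $|\ell - \ell(g)|$ is bounded. By invariance and compactness, the constants do not depend on $(g,y,t)$. The mean value inequality for $|F|^2$ now yields
\[ |F(g,y,t)|^2 \leq C(\cos t)^{-2n}\ee^{-2m\ell(g)}. \qedhere \]
\end{proof}

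\section{From the Stein domain to nets of real subspaces}\label{sec:3}

In this section we fix $0 < r \leq \eps/16$. We also take $r$ so small that
\begin{equation}\label{eq:W}
 W := G^h_e\exp\{x \in \fq : |x| < \varrho\}, \qquad \varrho = r/(2C_0),
\end{equation}
is open in $G$. This is possible because $\g = \g_0 \oplus \fq$.

\subsection{Density of $\Xi$-analytic vectors}

The first step does not need unitarity. Let $(\pi,E)$ be a strongly continuous representation of $G$ on a complex Banach space. If the orbit map of $v \in E$ extends holomorphically to $\Xi_r$, we denote the extension by $\pi^v$. By the identity theorem, $\pi^v(g,y,t) = \pi(g)\pi^v(e,y,t)$. We consider two spaces of such vectors:
\begin{itemize}
\item $E_{\rm pol}(\Xi_r)$, defined by $\|\pi^v(e,y,t)\| \leq C(\cos t)^{-k}$ on $D_r$ for some $C > 0$ and $k \in \mathbb N$;
\item $E_{\rm Lip}(\Xi_r)$, defined by the Lipschitz continuity of $(y,t) \mapsto \pi^v(e,y,t)$ on $D_r$.
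\end{itemize}

\begin{prop}\label{prop:pol}
The space $E_{\rm pol}(\Xi_{4r})$ is dense in $E$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:weight}, we may choose $m$ so large that $\ee^{-md(g)}\|\pi(g)\|$ has an integrable majorant for left Haar measure $dg$. Let $\cA$ be the space of holomorphic functions on $\Xi_{4r}$ that satisfy
\[ |F(g,y,t)| \leq C(\cos t)^{-k}\ee^{-m\ell(g)} \quad\text{for some } C, k. \]
It is an algebra because $\ell \geq 0$, and it is invariant under $F \mapsto \oline{F \circ \sigma}$. So $\cA|_G$ is a subalgebra of $C_0(G)$ that is closed under complex conjugation. By Proposition~\ref{prop:kernel}, it separates points and has no common zero. The Stone--Weierstrass Theorem shows that it is dense in $C_0(G)$.

For $F \in \cA$ and $w \in E$, consider
\[ p \mapsto \int_G F(g^{-1}.p)\,\pi(g)w\,dg \qquad (p \in \Xi_{4r}). \]
Since $\ell(g^{-1}g') \geq d(g) - d(g') - C$, the integrand has an integrable majorant, locally uniformly in $p$. So this map is holomorphic, and it is $O((\cos t)^{-k})$ for $p = (e,y,t)$. By left invariance of $dg$, its restriction to $G$ is the orbit map of
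\[ v_{F,w} := \int_G F(g^{-1})\pi(g)w\,dg. \]
Hence $v_{F,w} \in E_{\rm pol}(\Xi_{4r})$.

Suppose that $\psi \in E'$ vanishes on all these vectors. Fix $w \in E$ and $F_0 \in \cA$ with $F_0(e) = 1$. The finite measure $F_0(g^{-1})\psi(\pi(g)w)\,dg$ annihilates all functions $g \mapsto F(g^{-1})$ with $F \in \cA$, so it is zero. Its density is continuous and equals $\psi(w)$ at $e$. Thus $\psi = 0$.
\end{proof}

\begin{lem}\label{lem:smooth}
For $v \in E_{\rm pol}(\Xi_{4r})$ and $\varphi \in C_c^\infty((-\frac12,\frac12))$, we have
\[ v_\varphi := \int_\R \varphi(s)\pi(\exp sh)v\,ds \in E_{\rm Lip}(\Xi_r). \]
In particular, $E_{\rm Lip}(\Xi_r)$ is dense in $E$.
\end{lem}

\begin{proof}
For $|s| \leq \frac12$, the map $R_s(g,y,t) := (g\exp(sh),\ee^{-s\ad h}y,t)$ sends $\Xi_r$ into $\Xi_{2r}$. It covers right multiplication by $\exp(sh)$, so it is holomorphic. Hence $\int\varphi(s)\,\pi^v \circ R_s\,ds$ is a holomorphic extension of the orbit map of $v_\varphi$ to $\Xi_r$. Put
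\[ f(y,s+\ie t) := \pi^v(R_s(e,y,t)) = \pi(\exp sh)\,\pi^v(e,\ee^{-s\ad h}y,t). \]
This function is holomorphic in $z = s+\ie t$, because $\Phi(R_s(e,y,t)) = \exp(\ie y)\exp(zh)$.

The Cauchy estimates on the balls of Lemma~\ref{lem:balls} show that the first derivatives of $\pi^v(e,\cdot,\cdot)$ are $O((\cos t)^{-k-1})$ on $D_{2r}$. Let $f'$ be a first partial derivative of $f$ with respect to $t$ or to a coordinate of $y$. Then $f'$ is holomorphic in $z$, and it is $O((\cos t)^{-k-1})$ for $|s| < \frac12$ and $(y,t) \in D_r$. The corresponding partial derivative of $\pi^{v_\varphi}(e,y,t)$ is
\[ I(y,t) := \int\varphi(s)f'(y,s+\ie t)\,ds. \]
The Cauchy--Riemann equations and integration by parts give, for every $j \geq 0$,
\[ \partial_t^jI(y,t) = (-\ie)^j\int\varphi^{(j)}(s)f'(y,s+\ie t)\,ds = O((\cos t)^{-k-1}), \]
uniformly in $y$. We apply Taylor's formula in $t$ at $0$. Up to a constant, the remainder involving $\partial_t^{k+2}I$ is bounded by
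\[ \int_0^{|t|}(|t|-t')^{k+1}(\cos t')^{-k-1}\,dt' \leq (\pi/2)^{k+2}. \]
So $I$ is bounded on $D_r$. Since $D_r$ is convex, $\pi^{v_\varphi}(e,\cdot,\cdot)$ is Lipschitz.

Density follows from Proposition~\ref{prop:pol} by letting $\varphi$ run through an approximate identity.
\end{proof}

\subsection{Boundary values}\label{subsec:bv}

\begin{thm}[Universal Crown Theorem]\label{thm:crown}
Let $(U,\cH)$ be any antiunitary representation of $G_{\tau_h}$, and put $\sF := \cH^J \cap \cH_{\rm Lip}(\Xi_r)$.
\begin{itemize}
\item[\rm(a)] $\sF$ is dense in $\cH^J$ and contained in $\cH^\omega(\Xi_r) \cap \cH^J_{\rm temp}$. For $v \in \sF$, the map $U^v$ is bounded on $\Xi_r$, and $\beta^+(v) = \Delta^{-1/4}v$ exists as a norm limit in $\cH$.
\item[\rm(b)] $\sE := \beta^+(\sF)$ is total in $\cH$.
\item[\rm(c)] $U(W)\sE \subseteq \sV$, where $W$ is given by \eqref{eq:W}.
\end{itemize}
\end{thm}

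\begin{proof}
(a) For $v \in \cH_{\rm Lip}(\Xi_r)$, the holomorphic map $J \circ U^v \circ \oline\tau_h$ extends the orbit map of $Jv$. So $\cH_{\rm Lip}(\Xi_r)$ is $J$-invariant and equals $\sF + \ie\sF$. By Lemma~\ref{lem:smooth}, $\sF$ is dense in $\cH^J$. The map $U^v$ is bounded because $U$ is unitary and $U^v(e,\cdot,\cdot)$ is Lipschitz on a bounded set. In particular, $U^v \circ \alpha^e$ is a bounded holomorphic extension of $s \mapsto U(\exp sh)v$ to $\cS$. The remaining assertions follow from Lemma~\ref{lem:stand}(b).

(b) We use the usual Reeh--Schlieder argument (cf.\ \cite[\S 2.3]{BN25}). Let $u \perp \sE$, so that $u \perp \Delta^{-1/4}\cH_{\rm Lip}(\Xi_r)$. Take $v \in \cH_{\rm pol}(\Xi_{4r})$ and $\varphi \in C_c^\infty((-\frac14,\frac14))$. By Lemma~\ref{lem:smooth}, $U(\exp sh)v_\varphi \in \cH_{\rm Lip}(\Xi_r)$ for $|s| < \frac14$. The function $z \mapsto \la u,\ee^{z\partial U(h)}v_\varphi\ra$ is continuous on $\oline\cS$ and holomorphic on $\cS$. It vanishes on the boundary segment $(-\frac14,\frac14) - \frac{\pi\ie}2$, hence everywhere. So $u$ is orthogonal to all these vectors $v_\varphi$, and they are dense.

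(c) Let $v \in \sF$ and $\xi := \beta^+(v)$. The Lipschitz map $U^v(e,\cdot,\cdot)$ extends continuously to $\oline{D_r}$, and its value at the tip $(0,-\pi/2)$ is $\xi$. For $x \in \fq$ with $|x| < \varrho$, put
\[ p := (e,x_1-x_{-1},0) \in W^c \qquad\text{and}\qquad v_x := U^v(p). \]
Then $Jv_x = U^v(\oline\tau_h(p)) = v_x$. Moreover, $U^v \circ \alpha^p$ is a bounded holomorphic extension of $s \mapsto U(\exp sh)v_x$ to $\cS$. By Lemma~\ref{lem:stand}(b),
\[ \lim_{t \to -\pi/2}U^v(\alpha^p(\ie t)) = \Delta^{-1/4}v_x \in \sV. \]
We compute this limit in a second way. By \eqref{eq:alpha}, $\alpha^p(\ie t) = \kappa_t(X_t)$, where
\[ X_t = \ie\ee^{\ie t}x_1 - \ie\ee^{-\ie t}x_{-1} \longrightarrow x \quad\text{for } t \to -\pi/2. \]
Hence $\gamma(X_t) \to \exp x$ and $(y(X_t),t+\theta(X_t)) \to (0,-\pi/2)$. It follows that
\[ U^v(\alpha^p(\ie t)) = U(\gamma(X_t))\,U^v\big(e,y(X_t),t+\theta(X_t)\big) \longrightarrow U(\exp x)\xi. \]
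Thus $U(\exp x)\xi \in \sV$. Since $U(G^h_e)$ preserves $\sV$ (Lemma~\ref{lem:stand}(c)), this proves (c).
\end{proof}

\subsection{The regularity conjecture}

We now drop the assumption on $\eta_G$.

\begin{thm}[Regularity Theorem]\label{thm:reg}
Let $G$ be a connected Lie group and $h \in \g$ an Euler element for which $\tau_h$ exists. There is a $\varrho > 0$, depending only on $(\g,h)$ and the scalar product, such that
\[ W = G^h_e\exp\{x \in \fq : |x| < \varrho\} \]
is open and the following holds for every antiunitary representation $(U,\cH)$ of $G_{\tau_h}$.
\begin{itemize}
\item[\rm(a)] The subspace $\sV_N$ is standard for $N := W^{-1}$. In particular, $U$ is $h$-regular.
\item[\rm(b)] There is a real subspace $\sE \subseteq \sV$ for which the net $\sH(\cO) := \oline{\spann_\R U(\cO)\sE}$ satisfies {\rm(Iso), (Cov), (RS)} and {\rm(BW)}, with $\sH(W) = \sV$.
\end{itemize}
\end{thm}

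\begin{proof}
We apply Theorem~\ref{thm:crown} to the simply connected covering group $\tilde G$ and the pullback of $U$, which has the same standard subspace $\sV$. The covering map sends the set \eqref{eq:W} for $\tilde G$ onto $W$. So $W$ is open, and there is a total real subspace $\sE$ with $U(W)\sE \subseteq \sV$.

(a) This inclusion says that $\sE \subseteq \sV_N$, and $\sV_N \subseteq \sV$ because $e \in N$.

(b) (Iso) and (Cov) are clear. For $g \in \cO$, the space $\sH(\cO)$ contains the total set $U(g)\sE$, which gives (RS). The cyclic subspace $\sH(W) \subseteq \sV$ is invariant under $U(\exp\R h)$, because $\exp(\R h)W = W$. So it equals $\sV$ by Lemma~\ref{lem:stand}(a).
\end{proof}

Since $\sE$ consists of vectors in $\cH$, the net in (b) is the net $\sH^G_\sE$ of the Construction Theorem. We also obtain the converse of the Euler Element Theorem.

\begin{cor}
Let $U$ be a unitary representation of a connected Lie group $G$ with discrete kernel, and let $h \in \g$ be any non-central element. Let $\sV$ be a standard subspace with modular operator $\ee^{2\pi\ie\partial U(h)}$ and modular conjugation $J$. Then the following are equivalent:
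\begin{itemize}
\item[\rm(a)] $\sV_N$ is cyclic for some $e$-neighborhood $N$.
\item[\rm(b)] $h$ is an Euler element, and $JU(\exp x)J = U(\exp\tau_h^\g x)$ for all $x \in \g$.
\end{itemize}
\end{cor}

\begin{proof}
The implication (a) $\Rightarrow$ (b) is \cite[Thm.~3.1]{MN24}. If (b) holds, then $J$ extends the pullback of $U$ to an antiunitary representation of $\tilde G_{\tau_h}$ whose standard subspace is $\sV$. Now Theorem~\ref{thm:reg} applies.
\end{proof}

\section{Regularity on large subsets}\label{sec:4}

In Theorem~\ref{thm:reg}, the neighborhood does not depend on the representation. This allows a scaling argument in the directions of the radical $\fr$ of $\g$. We keep the setting of that theorem and write $\fn := [\g,\fr]$. This is a nilpotent ideal, and $\fr \cap \g_{\pm1} \subseteq \fn$.

\begin{prop}\label{prop:scale}
There is an $e$-neighborhood $N \subseteq G$ such that $\sV_{N\exp(B)}$ is cyclic for every bounded subset $B \subseteq \fn$ and every antiunitary representation of $G_{\tau_h}$.
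\end{prop}

\begin{proof}
Let $\fn^1 := \fn$ and $\fn^{j+1} := [\fn,\fn^j]$. We form the Rees algebra
\[ \hat\g := \g \oplus \bigoplus_{j \geq 1}\fn^jT^j \subseteq \g \otimes \R[T]. \]
It is a finite-dimensional Lie algebra, and $h$ is an Euler element of $\hat\g$. Let $\hat G$ be the corresponding simply connected group, and let $\hat N \subseteq \hat G$ be the neighborhood from Theorem~\ref{thm:reg}(a). Choose balls $B_\g \subseteq \g$ and $B_\fn \subseteq \fn$ around $0$ with $\exp(B_\g)\exp(B_\fn T) \subseteq \hat N$.

For $\lambda > 0$, evaluation at $T = \lambda$ is a homomorphism $\hat\g \to \g$ that fixes $h$. It integrates to a homomorphism $q_\lambda \colon \hat G_{\tau_h} \to G_{\tau_h}$, and $\sV(h,U \circ q_\lambda) = \sV(h,U)$. By Theorem~\ref{thm:reg} for $U \circ q_\lambda$, the subspace $\sV_{q_\lambda(\hat N)}$ is cyclic. Finally,
\[ q_\lambda(\hat N) \supseteq N\exp(\lambda B_\fn) \quad\text{for } N := \exp_G(B_\g), \]
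and $\lambda$ is arbitrary.
\end{proof}

\begin{thm}\label{thm:large}
For an antiunitary representation $(U,\cH)$ of $G_{\tau_h}$, the following are equivalent:
\begin{itemize}
\item[\rm(a)] $\sV_C$ is cyclic for every compact subset $C \subseteq G$.
\item[\rm(b)] $\sV \cap U(g)\sV$ is cyclic for every $g \in G$.
\item[\rm(c)] $\g_1 + \g_{-1} \subseteq \fr + \ker\dd U$.
\end{itemize}
\end{thm}

\begin{proof}
The implication (a) $\Rightarrow$ (b) is trivial.

(c) $\Rightarrow$ (a): Let $L$ be the integral subgroup of the subalgebra $\fl := \g_0 + \ker\dd U$. Then $U(L)$ preserves $\sV$. By (c) and $\fr \subseteq \fn + \g_0$, we have $\g = \fn + \fl$. The exponential map of a connected nilpotent group is a surjective local diffeomorphism. Hence $\fn \times L \to G$, $(x,l) \mapsto \exp(x)l$, is a surjective submersion. So a compact set $C$ is contained in $\exp(B)L$ for some ball $B \subseteq \fn$. Therefore $\sV_C \supseteq \sV_{\exp(B)}$, and this space is cyclic by Proposition~\ref{prop:scale}.

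(b) $\Rightarrow$ (c): A fully reducible group of automorphisms of $\g$ preserves some Levi complement (\cite{Ms56}). We apply this to $\ee^{\R\ad h}$. If (c) fails, then this Levi complement has a simple ideal $\fs$ with $[h,\fs] \neq \{0\}$ and $\fs \cap \ker\dd U = \{0\}$. Let $h' \in \fs$ be the element with $\ad h'|_\fs = \ad h|_\fs$. It is non-zero and hyperbolic, so it lies in a Cartan subspace of $\fs$, and some restricted root does not vanish on it. The corresponding reflection is induced by an element $g$ of the integral subgroup of $\fs$. Then $h'' := \Ad(g)h'$ satisfies $h'' \neq h'$ and $[h',h''] = 0$. As $h-h'$ centralizes $\fs$,
\[ \Ad(g)h = h + (h''-h') \qquad\text{and}\qquad [h,\Ad(g)h] = 0. \]
By Lemma~\ref{lem:stand}(c), each of the groups $U(\exp\R h)$ and $U(\exp\R\Ad(g)h)$ preserves both $\sV$ and $U(g)\sV$. These are the modular groups of the two standard subspaces. If $\sV \cap U(g)\sV$ were cyclic, Lemma~\ref{lem:stand}(a) would give $\sV = \sV \cap U(g)\sV = U(g)\sV$. The two modular operators would then coincide, so that $\dd U(h''-h') = 0$. This contradicts $\fs \cap \ker\dd U = \{0\}$.
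\end{proof}

\section{Automatic extension to a spindle}\label{sec:5}

We assume again that $\eta_G$ has discrete kernel. The next theorem implies that the orbit map of any vector in $\cH^\omega(\Xi)$, for any crown domain $\Xi$, also extends to a spindle. The first half of its proof is Bernstein's classical argument for separately analytic functions (cf.\ \cite{Sc69}).

\begin{thm}\label{thm:ext}
Let $(U,\cH)$ be a unitary representation of $G$. Let $v$ be an analytic vector that lies in the domain of $\ee^{\ie t\partial U(h)}$ for all $|t| < \pi/2$. Then $v \in \cH^\omega(\Xi_r)$ for some $r > 0$.
\end{thm}

\begin{proof}
We identify $\fm$ with $\R^{n-1}$ by an orthonormal basis and put
\[ f(x,z) := U(\exp x)\,\ee^{z\partial U(h)}v \qquad (x \in \fm,\ z \in \cS). \]
Since $v$ is analytic, there is an $a > 0$ such that $f$ extends to a holomorphic function on the polydisc $\{|x_j| < 2a,\ |z| < 2a\}$, with some bound $K$. We take $a$ small.

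\smallskip\noindent{\bf Step 1: Extension of $f$.}
For $\alpha \in \Z^{n-1}$, let $c_\alpha(z)$ be the Fourier coefficients of the function
\[ \vartheta \mapsto f(a\cos\vartheta_1,\ldots,a\cos\vartheta_{n-1},z). \]
They are holomorphic on $\cS$. For each $T < \pi/2$, they are bounded on $\{|\Im z| \leq T\}$ by a constant $K_T \geq K$ that does not depend on $\alpha$. Shifting the contours to $|\Im\vartheta_j| = 1$ and using $\cosh1 < 2$, we get
\[ \|c_\alpha(s)\| \leq K\ee^{-|\alpha|} \quad\text{for } s \in [-a,a], \qquad\text{where } |\alpha| := \textstyle\sum_j|\alpha_j|. \]
On the rectangle $\{|s| \leq a,\ 0 \leq t \leq T\}$, consider the harmonic function
\[ u(s,t) := \cos\Big(\frac{\pi s}{2a}\Big)\,\frac{\sinh(\pi(T-t)/2a)}{\sinh(\pi T/2a)}. \]
It is at most $1$ on the lower side and vanishes on the other three sides. For $|s| \leq a/2$ we have $u \geq c(T-t)$, with $c > 0$ independent of $T$. We apply the maximum principle to the subharmonic function $\log\|c_\alpha\| + |\alpha|u$, and we argue in the same way for $t \leq 0$. This gives
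\[ \|c_\alpha(s+\ie t)\| \leq K_T\,\ee^{-c|\alpha|(T-|t|)} \quad\text{for } |s| \leq a/2,\ |t| \leq T. \]
Hence $\sum_\alpha c_\alpha(z)\ee^{\ie\alpha\cdot\vartheta}$ converges locally uniformly on the set where $|\Re z| < a/2$ and $\max_j|\Im\vartheta_j| < c(\pi/2-|\Im z|)$. For complex $|x_j| < a/2$, we substitute $\vartheta_j = \arccos(x_j/a)$, which satisfies $|\Im\vartheta_j| \leq 2|\Im x_j|/a$. With $r := \frac a2\min(c,1)$, we see that $f$ extends holomorphically to the convex domain
\[ Y := \{(x,z) \in \fm_\C \times \cS : |x| < a/2,\ |\Re z| < a/2,\ |\Im x| < r\cos(\Im z)\}. \]

\smallskip\noindent{\bf Step 2: Equivariance.}
Define $\iota \colon Y \to M$ by $\iota(x,s+\ie t) := \kappa_t(\log(\exp x\exp sh))$. Then $\Phi(\iota(x,z)) = \exp(x)\exp(zh)$, so $\iota$ is locally biholomorphic for small $a$. Moreover, $\iota(\ie y,\ie t) = (e,y,t)$ for $(y,t) \in D_r$.

For $X \in \g$, let $X_Y$ be the pullback under $\iota$ of the vector field that generates the action of $\exp(\R X)$ on $M$. Its local flow is holomorphic, so $X_Yf$ is holomorphic. For $w \in \cH^\infty$, the identity
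\[ \la w,X_Yf\ra = -\la\dd U(X)w,f\ra \]
holds at the real points of $Y$, hence on all of $Y$. Along an integral curve $p(\lambda)$ of $X_Y$, the function $\la U(\exp\lambda X)w,f(p(\lambda))\ra$ is therefore constant. Thus $f(p(\lambda)) = U(\exp\lambda X)f(p(0))$.

It follows that the map
\[ \Xi_r \to \cH, \qquad (g,y,t) \mapsto U(g)f(\ie y,\ie t), \]
agrees with $f \circ \iota^{-1}$ near each point $(e,y,t)$. By equivariance it is holomorphic everywhere, and on $G$ it is the orbit map of $v$.
\end{proof}

Combining this with Proposition~\ref{prop:crown} and the Construction Theorem of \cite{BN25}, we obtain a version of the latter in which no crown domain has to be supplied.

\begin{cor}
Let $(U,\cH)$ be an antiunitary representation of $G_{\tau_h}$. Let $\sF \subseteq \cH^J_{\rm temp}$ be a finite-dimensional real subspace of analytic vectors for which $U(G)\sF$ is total. Then the net $\sH^G_\sE$ with $\sE = \beta^+(\sF)$ satisfies {\rm(Iso), (Cov), (RS)} and {\rm(BW)}.
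\end{cor}

\section{Perspectives and open problems}\label{sec:6}

The existence questions for nets on $G$ are now settled. Two finer questions are not.

\begin{prob}
Our radius $\varrho$ is small and not explicit. Proposition~\ref{prop:scale} removes all restrictions in the directions of $[\g,\fr]$, and Theorem~\ref{thm:large} shows that some restriction is needed in the semisimple directions. We have not determined the sharp one. Does the class of compact sets $C$ for which $\sV_C$ is cyclic in all representations depend only on the images of these sets in the semisimple quotient of $G$?
\end{prob}

\begin{prob}
A net $\sH^G_\sE$ descends to $G/H$ with the property (BW) if $\sE$ is $H$-invariant (\cite{NO21, BN25}). Our construction gives no such invariance. For which pairs $(H,U)$ can it be achieved when $G$ is not reductive?
\end{prob}

\appendix

\section{Analytic tools}

\subsection{Stein manifolds}

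\begin{thm}\label{thm:scv}
Let $\Omega$ be a connected complex manifold of dimension $n$.
\begin{itemize}
\item[\rm(a)] {\rm(\cite{Na62})} If $\Omega$ has a continuous strictly psh function with compact sublevel sets, then $\Omega$ is Stein.
\item[\rm(b)] {\rm(\cite{Ho65}, \cite[Cor.~5.3]{De12})} Suppose that $\Omega$ is Stein. Let $\omega$ be a K\"ahler form on $\Omega$, not necessarily complete, and let $\Psi$ be a psh function with $\ie\partial\oline\partial\Psi \geq \omega$. Then, for every $\oline\partial$-closed $(n,1)$-form $\alpha$ with $\int|\alpha|^2_\omega\ee^{-\Psi}dV_\omega < \infty$, there is an $(n,0)$-form $u$ with $\oline\partial u = \alpha$ and $\int|u|^2_\omega\ee^{-\Psi}dV_\omega < \infty$.
\end{itemize}
\end{thm}

\subsection{Weights}

Let $d(g)$ be the distance from $e$ to $g$ for a left invariant Riemannian metric on $G$. The function $d$ is proper and satisfies $d(g^{-1}) = d(g)$ and $d(gg') \leq d(g) + d(g')$.

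\begin{lem}\label{lem:weight}
\begin{itemize}
\item[\rm(a)] For large $m$, the function $\ee^{-md}$ is integrable for left Haar measure. Every strongly continuous Banach representation satisfies $\|\pi(g)\| \leq C\ee^{md(g)}$ for some $C$ and $m$.
\item[\rm(b)] There is a smooth function $\ell \geq 0$ on $G$ for which $\ell - d$ and all left invariant derivatives of $\ell$ of positive order are bounded.
\end{itemize}
\end{lem}

\begin{proof}
Part (a) is due to G\aa rding \cite{Ga60}. For (b), take $0 \leq \chi \in C_c^\infty(G)$ with integral $1$, and put $\ell(g) := \int d(gg')\chi(g')\,dg'$. Then $\ell - d$ is bounded. A left invariant derivative of $\ell$ of positive order has the form $\int d(gg')\chi'(g')\,dg'$, where $\chi' \in C_c^\infty(G)$ has integral $0$. This equals $\int(d(gg')-d(g))\chi'(g')\,dg'$, which is bounded.
\end{proof}

\subsection{Standard subspaces}

\begin{lem}\label{lem:stand}
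Let $(U,\cH)$ be an antiunitary representation of $G_{\tau_h}$.
\begin{itemize}
\item[\rm(a)] {\rm(\cite[Prop.~3.10]{Lo08})} A cyclic closed real subspace of a standard subspace that is invariant under the modular group coincides with that standard subspace.
\item[\rm(b)] Suppose that $s \mapsto U(\exp sh)v$ has a bounded holomorphic extension $f$ to $\cS$. Then $v \in \cD(\Delta^{\pm1/4})$, and $f(z) = \ee^{z\partial U(h)}v$ extends continuously to $\oline\cS$, with $f(-\pi\ie/2) = \Delta^{-1/4}v$. If $Jv = v$, then $\Delta^{-1/4}v \in \sV$.
\item[\rm(c)] $U(G^h_e)$ preserves $\sV$.
\end{itemize}
\end{lem}

\begin{proof}
(b) Let $P_k$ be the spectral projection of $\log\Delta$ for $[-k,k]$. The identity theorem gives $P_kf(z) = \ee^{z\partial U(h)}P_kv$. So $\|\Delta^\mu P_kv\|$ is bounded, uniformly in $k$ and $|\mu| \leq \frac14$. The first assertions now follow by monotone and dominated convergence. If $Jv = v$, then $J\Delta J = \Delta^{-1}$ yields $J\Delta^{1/2}\Delta^{-1/4}v = J\Delta^{1/4}v = \Delta^{-1/4}v$.

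(c) The group $G^h_e$ is generated by $\exp\g_0$, so $U(G^h_e)$ commutes with $J$ and $\Delta$.
\end{proof}

\end{document}
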